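\documentclass[prd,nofootinbib,amsmath,amssymb,aps,11pt]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks[1]

\begin{document}

\title{Sharp Buchdahl limit and the endpoint of stellar sequences in 4D Einstein-Gauss-Bonnet gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all masses $M$ and radii $R$ of static perfect fluid stars with non-increasing density in 4D Einstein-Gauss-Bonnet gravity with coupling $\alpha>0$. The inequality obeyed by uniform density stars, commonly used as the Buchdahl bound of the theory, is violated by regular stars at every $R>\sqrt{\alpha}$. The sharp limit is set instead by a central point mass inside a uniform envelope, for which we solve the field equations by a quadrature. At weak coupling the limit is $M/R=4/9+16\alpha/(27R^2)+c\,\alpha^2/R^4+\dots$ with $c\approx0.135$, while uniform density gives $c\approx 0.088$. We also prove that, for a wide class of equations of state and every $\alpha>0$, each branch of stars ends at a finite central pressure on the extremal black hole $M=R=\sqrt{\alpha}$. For compressible matter this universal endpoint was previously known from numerical integration. If $p\le\rho$, the central pressure of any star is below $11.2/\alpha$.
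\end{abstract}

\maketitle

\section{Introduction}

Four-dimensional Einstein-Gauss-Bonnet (EGB) gravity was introduced in \cite{Glavan} as a singular limit of the higher dimensional theory, and was later formulated as a scalar-tensor theory \cite{Lu,Fernandes,Hennigar}. Both versions lead to the same equations for static spherical stars \cite{Doneva,Charmousis}. For a positive coupling $\alpha$ the black holes of the theory have a minimum mass, attained by the extremal solution whose mass and horizon radius both equal $\sqrt\alpha$. We use $G=c=1$ throughout.

Relativistic stars in EGB gravity were constructed by Doneva and Yazadjiev \cite{Doneva}. They computed mass-radius relations for several equations of state (EOS), and found the exact uniform density solution. This solution is regular when
\begin{equation}\label{unif}
3(1+\alpha\zeta)\sqrt{1-\zeta R^2}>1-\alpha\zeta,\qquad \zeta+\alpha\zeta^2=\frac{2M}{R^3}.
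\end{equation}
In general relativity (GR) the corresponding inequality $M/R<4/9$ holds for all stars with non-increasing density \cite{Buchdahl}. A Buchdahl-type limit for EGB gravity was discussed in \cite{Chakraborty}, and (\ref{unif}) has since served as the Buchdahl bound of the theory \cite{Gammon,Saavedra}. The closest general result is due to Park \cite{Park}. He works in Ho\v{r}ava gravity, whose equations for asymptotically flat stars coincide with ours for $\alpha=1/(2\omega)$, and extends (\ref{unif}) to non-uniform stars under an additional monotonicity hypothesis. Additional conditions are also required in quasi-topological theories \cite{Bueno}. In five dimensions Wright \cite{Wright} obtained, for $\alpha>0$, an inequality that depends on the central density.

A second question concerns the end of the mass-radius curves. Charmousis et al.\ \cite{Charmousis} found numerically that, for all the EOS they tried, the curves converge to the extremal black hole. This was confirmed for further EOS in \cite{Gammon,Saavedra}, and the same effect was seen in Ho\v{r}ava gravity \cite{Son,SonKimOh}. We know of no proof for general compressible matter.

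Here we answer both questions analytically. We show that (\ref{unif}) is false for general stars whenever $\alpha>0$, so the additional hypothesis of \cite{Park} cannot be dropped, and we find the exact region of allowed masses and radii (Theorem~\ref{T1}). We then prove that the endpoint is universal and is reached at a finite central pressure, for which we give an explicit bound (Theorem~\ref{T2}). The first proof follows Bondi \cite{Bondi} in treating the density as a free function to be optimized, and borrows the idea of a switching function from optimal control. Core-envelope comparisons have a long history in GR \cite{Hartle}.

Sec.~II contains the field equations and two general estimates. The exact solution with a central mass is given in Sec.~III, and the sharp compactness limit is derived in Sec.~IV. Stellar sequences are treated in Sec.~V, which is followed by the Conclusions.

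\section{Basic equations and statement of the problem}

We consider the metric
\begin{equation}
ds^2=-N^2dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad N=e^{\Phi},\qquad f=1-r^2\zeta ,
\end{equation}
and a perfect fluid with energy density $\rho$ and pressure $p$. Unless $\alpha$ is displayed, we take $\alpha>0$ and use $\sqrt\alpha$ as the unit of length. We write
\begin{equation}
D=8\pi\rho,\quad P=8\pi p,\quad s=\sqrt f,\quad h=\zeta+\zeta^2,\quad g=\zeta-\zeta^2,\quad q=1+2\zeta=\sqrt{1+4h}.
\end{equation}
The field equations of \cite{Doneva} then read
\begin{equation}\label{TOV}
h=\frac{2m}{r^3},\qquad m'=\frac{Dr^2}{2},\qquad \Phi'=\frac{r(P+g)}{2fq},\qquad P'=-(D+P)\Phi' .
\end{equation}
They imply
\begin{equation}\label{aux}
E\equiv-r\zeta'=\frac{3h-D}{q},\qquad f'=\frac{r(g-D)}{q},\qquad \Big(\frac Ns\Big)'=\frac{r(D+P)N}{2qs^3}.
\end{equation}

By a \emph{star} we mean a solution with $m(0)=0$ and $f>0$ for all $r$, such that $D$ is bounded, positive and non-increasing on $[0,R)$, $P$ is continuous on $[0,R]$ and positive on $[0,R)$, and $P(R)=0$. Outside there is vacuum, with $m=M$ and $N=s$. Density jumps are allowed. The problem is to find which pairs $(M,R)$ occur.

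There are two immediate restrictions. First, $f>0$ is equivalent to $2m<r+1/r$. Hence
\begin{equation}\label{hor}
m(1)<1,\qquad M<M_h(R)\equiv\tfrac12(R+1/R).
\end{equation}
Second, $\zeta(R)<1$, that is, $M<R^3$ \cite{Charmousis}. Otherwise $g\le0$ throughout the interior, so $P'\ge-CP$ with some constant $C$, and $P$ cannot reach zero. Conversely, $M<R^3$ and $M<M_h(R)$ ensure that the exterior has no horizon.

The density can be eliminated by introducing $u=(P+g)/s$. From (\ref{TOV}) and (\ref{aux}) we get
\begin{equation}\label{ric}
\Phi'=\frac{ru}{2qs},\qquad u'=\frac{(1-2\zeta)\zeta'}{s}-\frac{ru^2}{2qs},\qquad (Nu)'=\frac{N(1-2\zeta)\zeta'}{s}.
\end{equation}
The last relation is the analogue of Buchdahl's equation \cite{Buchdahl,Bueno}. We also need $\kappa=s\Phi'=ru/(2q)$, $\sigma=s/r$ and $y=r\kappa$. With a dot denoting $s\,d/dr$, we have
\begin{equation}\label{dyn}
\dot\zeta=-\sigma E,\qquad \dot\sigma=\frac E2-\zeta-\sigma^2,\qquad
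\dot\kappa=\kappa(\sigma-\kappa)+\frac{E}{2q}(4\kappa\sigma+2\zeta-1).
\end{equation}

\begin{lemma}\label{L1}
Consider a solution on $(0,b]$ with $f,N,m>0$ and $0\le D\le 3h$. (The last condition holds for any non-negative, non-increasing density.)

(i) If $u>0$ near $r=0$ and $P(b)\ge0$, then $u>0$ on $(0,b]$.

(ii) If $\limsup_{r\to0}y\le7/2$, as is the case at a regular center, then $y\le7/2$ on $(0,b]$. Equivalently,
\begin{equation}\label{ybound}
r^2P+(1-f)(1-\zeta)\le7qs .
\end{equation}
\end{lemma}

\emph{Proof.} Since $\zeta'\le0$, the product $Nu$ is non-decreasing while $\zeta\ge1/2$ and non-increasing afterwards. If $\zeta(b)<1/2$, then $g(b)>0$ and so $u(b)>0$. This gives (i). For (ii), Eq.~(\ref{dyn}) gives
\[
r\dot y=y(2s-y)+\frac Eq\Big(2ys+1-s^2-\frac{r^2}{2}\Big),\qquad 0\le \frac Eq\le\frac{3h}{q^2}<\frac34 .
\]
For $y\ge7/2$ it follows that
\[
r\dot y\le-y\Big(y-\frac72\Big)-(1-s)\Big[\frac72y-\frac34(1+s)\Big]<0 .
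\]
A value of $y$ above $7/2$ would therefore be exceeded at all smaller radii, contrary to the assumption. $\square$

\section{Exact solution for a uniform envelope around a central mass}

Let the density be a constant $\lambda\ge0$ and let
\begin{equation}\label{line}
m(r)=\mu+\frac{\lambda r^3}{6},\qquad \mu\ge0 .
\end{equation}
Then $(\lambda+P)N$ is a constant $C$, and the last equation in (\ref{aux}) can be integrated:
\begin{equation}\label{sol}
N=s\,(C_0+CA),\qquad P=\frac CN-\lambda,\qquad A(r)=\int_0^r\frac{x\,dx}{2qf^{3/2}} .
\end{equation}
In contrast to GR, $f\to1$ at the center even for $\mu>0$, because $r^2\zeta\le\sqrt{2mr}$. Matching to the exterior at $r=R$ gives $\lambda=6(M-\mu)/R^3$, $C=\lambda s(R)$ and $C_0=1-J$, where $J=\lambda s(R)A(R)$. With $\alpha$ restored,
\begin{eqnarray}
&&J(\mu)=\frac{3(M-\mu)}{R^3}\sqrt{f_\mu(R)}\int_0^R\frac{r\,dr}{q_\mu f_\mu^{3/2}},\label{J}\\
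&&q_\mu=\sqrt{1+8\alpha\Big(\frac{\mu}{r^3}+\frac{M-\mu}{R^3}\Big)},\qquad f_\mu=1-\frac{r^2}{2\alpha}(q_\mu-1).\nonumber
\end{eqnarray}
If $f$ vanishes somewhere in the range of integration, we set $A=J=\infty$.

For $\mu=0$ we recover the solution of \cite{Doneva}. In this case
\begin{equation}\label{J0}
A=\frac{1/s-1}{2q\zeta},\qquad J(0)=\frac{3(1+\zeta)\,[1-s(R)]}{2(1+2\zeta)},
\end{equation}
and $J(0)<1$ is the inequality (\ref{unif}). In terms of $\xi=(1-\zeta)/(1+\zeta)$ it reads $s(R)>\xi/3$. Equality defines the curve $M=M_U(R)$, given by
\begin{equation}\label{MU}
R^2=\Big(1-\frac{\xi^2}{9}\Big)\frac{1+\xi}{1-\xi},\qquad \frac{M_U}{R}=\frac{1-\xi^2/9}{1+\xi},\qquad 0<\xi<1 ,
\end{equation}
along which $R$ increases from $1$ to $\infty$. For $R>1$, uniform stars thus exist exactly when $M<M_U(R)$. The identity
\begin{equation}\label{theta}
1-f=m^{2/3}(1-\xi^2)^{1/3},
\end{equation}
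valid at any point of any solution, gives $f(R)\ge\xi^2/3$ when $M\le1$. So every pair with $M\le1$ and $M<R^3$ is realized by a uniform star, and $M_U>1$.

The solution with $C_0=0$ has infinite central pressure and will be our comparison solution. We regard its pressure
\begin{equation}\label{Pi}
\Pi(r,m,\lambda)=\frac1{sA}-\lambda,\qquad 0\le\lambda\le\frac{6m}{r^3},
\end{equation}
as a function of the radius, the enclosed mass and the envelope density, with $\mu=m-\lambda r^3/6$ and $0<2m<r+1/r$. Note that $J<1$ is equivalent to $\Pi(R,M,\lambda)>0$. The function $\Pi$ is continuous. Where $A<\infty$ this follows from dominated convergence. Where $A=\infty$ it follows from Fatou's lemma, since the integral diverges at the first zero of $f$. Moreover, $\Pi$ is smooth where $\mu>0$ and $A<\infty$. There $q\sim\sqrt{8\mu}\,r^{-3/2}$ near the center, so along the solution
\begin{equation}\label{center}
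N\propto r^{7/2},\qquad \Pi\propto r^{-7/2},\qquad y\to7/2\qquad (r\to0).
\end{equation}

\begin{lemma}\label{L2}
At fixed $(M,R)$ with $M<M_h(R)$, a sufficiently small $\mu>0$ gives a strictly larger $\Pi$ and a strictly smaller $J$ than $\mu=0$.
\end{lemma}

\emph{Proof.} Since $\lambda$ decreases with $\mu$, it is enough to show that $A$ decreases. Its change is $T_1+T_2$, with
\begin{equation}\label{T12}
T_1=\int_0^R\frac{r}{2q_\mu}\big(f_\mu^{-3/2}-f_0^{-3/2}\big)dr,\qquad
T_2=\int_0^R\frac{r}{2f_0^{3/2}}\Big(\frac1{q_\mu}-\frac1{q_0}\Big)dr .
\end{equation}
We have $q_\mu^2=q_0^2+8\mu(r^{-3}-R^{-3})$ and
\begin{equation}\label{df}
0\le f_0-f_\mu=\frac{4\mu r^2(r^{-3}-R^{-3})}{q_\mu+q_0}\le\min\Big\{\frac{2\mu}{r},\sqrt{2\mu r}\Big\}.
\end{equation}
Hence $T_1=O(\mu)$. The integrand of $T_2$ is negative, and $q_\mu^2\ge q_0^2+4$ for $r<\mu^{1/3}$ and small $\mu$. Thus $T_2\le-c\mu^{2/3}$ with $c>0$, which dominates $T_1$. $\square$

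Physically, the pressure gradient is proportional to $1/q$. A dense core increases $q$ and so weakens gravity near the center, where the pressure of a uniform star would diverge.

\section{Sharp limit on the compactness}

\begin{theorem}\label{T1}
Let $\alpha>0$. For $R\le\sqrt\alpha$, a star of mass $M$ and radius $R$ exists if and only if $0<M<R^3/\alpha$. For $R>\sqrt\alpha$, it exists if and only if $0<M<M_B(R)$. Here $M_B$ is the unique mass between $\sqrt\alpha$ and $M_h=(R+\alpha/R)/2$ for which
\begin{equation}\label{sharp}
\min_{0\le\mu<\sqrt\alpha}J(\mu)=1 ,
\end{equation}
with $J$ given by (\ref{J}). For every $R>\sqrt\alpha$,
\[
M_U(R)<M_B(R)<M_h(R).
\]
Each allowed pair is realized by a star with at most two uniform layers and strictly decreasing pressure.
\end{theorem}

The cases $R\le1$ and $M\le1$ were settled in Secs.~II and III. The rest is proved in the next three subsections.

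\subsection{Response of the pressure to a redistribution of mass}

\begin{lemma}\label{L3}
Suppose that at $(b,m,\lambda)$ we have $\lambda,\mu>0$, $A<\infty$, $\Pi\ge0$ and $\partial_\lambda\Pi=0$. Then at this point
\begin{equation}\label{key}
\partial_m\Pi+\frac{\Pi+g}{bfq}<0 .
\end{equation}
\end{lemma}

\emph{Proof.} We first express the variation of $\Pi$ as an integral. Vary $\mu$ and $\lambda$ in the comparison solution at fixed $r$, so that $\delta\zeta=2\delta m/(r^3q)$. Put $\gamma(r,\zeta)=(1-2\zeta)/s$ and
\[
V=\delta u-\gamma\,\delta\zeta=\frac1s\Big[\delta\Pi+\frac{\Pi+g}{rfq}\,\delta m\Big].
\]
To linearize the equation for $u$ in (\ref{ric}) we use
\[
\delta(\gamma\zeta')=(\gamma\,\delta\zeta)'-\frac{r\zeta(1-2\zeta)}{s^3}\,\delta\zeta,\qquad
\delta\frac1{qs}=\frac1{qs}\Big(\frac{r^2}{2f}-\frac2q\Big)\delta\zeta .
\]
The result is $V'+2\Phi'V=rK\delta\zeta/s^3$, where
\begin{equation}\label{K}
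K=\kappa^2(4\sigma^2-q)+(2\zeta-1)(2\kappa\sigma+\zeta).
\end{equation}
Near the center $V=O(r^{-7/2})$, so $N^2V\to0$ by (\ref{center}). Therefore
\begin{equation}\label{var}
(N^2V)(b)=\int_0^b w\,\delta m\,dr,\qquad w=\frac{2N^2K}{r^2qs^3}.
\end{equation}

Next we show that $K$ changes sign at most once. It is positive near the center, where $r^4K\to49$. Differentiating (\ref{K}) with the help of (\ref{dyn}) gives the identity
\begin{equation}\label{Kdot}
\dot K=\Big(\frac{4\sigma E}{q}-2\kappa\Big)K+2\sigma\Big[E\,(3\kappa^2-2\kappa\sigma-3\zeta+1)-2q\kappa^2\Big].
\end{equation}
By Lemma~\ref{L1} and (\ref{center}), $0<y\le7/2$ on $(0,b]$. We claim that the square bracket is negative at every zero of $K$. The bracket is affine in $E\in[0,3h/q]$ and negative at $E=0$. Since $q^2=1+4h$, it is negative at $E=3h/q$ if
\begin{equation}\label{need}
(h-2)\kappa^2<3h\,(2\kappa\sigma+3\zeta-1).
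\end{equation}
We check (\ref{need}) at $K=0$ in two cases.

(a) Let $\zeta\le1$, so that $h\le2$. It suffices that the right side be positive, which is clear for $\zeta\ge1/2$. For $\zeta<1/2$, the equation $K=0$ implies $4\kappa^2\sigma^2>2(1-2\zeta)\kappa\sigma$. Hence $2\kappa\sigma>1-2\zeta>1-3\zeta$, as required.

(b) Let $\zeta>1$. Now $3\zeta-1>2\zeta$, so it suffices that $\kappa^2\le6(\kappa\sigma+\zeta)$. If $8\sigma^2\le q$, then $K=0$ gives $q\kappa^2/2<q(2\kappa\sigma+\zeta)$, which is stronger. If $8\sigma^2>q$, then $4s^2>r^2\zeta=1-s^2$, so $s>1/3$. After multiplication by $r^2$ the required inequality is $y(y-6s)\le6(1-s^2)$. It is trivial for $y\le6s$. Otherwise it follows from $y\le7/2$, because $49/4-21s<6(1-s^2)$ for $1/3\le s\le1$.

Thus $\dot K<0$ at every zero of $K$, and there is at most one zero.

Finally, varying $\lambda$ at fixed $m(b)$ corresponds to $\delta m=-(b^3-r^3)\delta\lambda/6$. By (\ref{var}), the assumption $\partial_\lambda\Pi=0$ means that $\int_0^bw\,(b^3-r^3)\,dr=0$. So $w$ does change sign, from positive to negative, at some $r_*<b$. It follows that
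\[
(b^3-r_*^3)\int_0^bw\,dr=\int_0^bw\,(r^3-r_*^3)\,dr<0 .
\]
Eq.~(\ref{var}) with $\delta m=1$ now gives (\ref{key}). $\square$

\subsection{Bound for an arbitrary density profile}

Take any star. We choose $D$ right-continuous, put $D(R)=D(R^-)$, and define
\begin{equation}\label{W}
W(r)=\max_{D(r)\le\lambda\le3h(r)}\Pi\big(r,m(r),\lambda\big).
\end{equation}
We shall prove that $W(R)>P(R)=0$, which means that $J(\mu)<1$ for some $\mu$.

Let $r_0\ge0$ be the largest radius up to which $D$ is constant. On $(0,r_0]$ the star is given by (\ref{sol}) with $\mu=0$ and $C_0=N(0)>0$, so $P<\Pi(r,m,3h)$ there. If $r_0=R$ we are done. Otherwise $W(r_1)>P(r_1)$ for some $r_1$ slightly above $r_0$. For $r_0>0$ this follows by continuity, and for $r_0=0$ from the divergence of $\Pi(r,m,3h)$ as $r\to0$. On $[r_1,R]$ we have $D<3h$.

Consider a point $r\in[r_1,R)$ where $W>P$, and let $\lambda$ attain the maximum in (\ref{W}). Then $A<\infty$ because $W>0$, and $\lambda<3h$ by Lemma~\ref{L2}. As $D$ does not increase, the same $\lambda$ remains admissible in (\ref{W}) at slightly larger radii. Since $\Pi$ solves (\ref{TOV}) along the profile (\ref{line}), it satisfies
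\[
\partial_r\Pi+\frac{\lambda r^2}{2}\,\partial_m\Pi=-\frac{r(\lambda+\Pi)(\Pi+g)}{2fq}.
\]
Its right derivative along the actual star, at fixed $\lambda$, is therefore
\begin{equation}\label{along}
\frac{d\Pi}{dr}=-\frac{r(D+\Pi)(\Pi+g)}{2fq}+\frac{(D-\lambda)r^2}{2}\Big[\partial_m\Pi+\frac{\Pi+g}{rfq}\Big].
\end{equation}
The last term vanishes if $\lambda=D$. If $\lambda>D$, the maximum is interior, so $\partial_\lambda\Pi=0$ and the term is positive by Lemma~\ref{L3}. Subtracting the equation for $P$, we find that the lower right derivative of $W-P$ is at least
\[
-\frac{r\,(W+P+D+g)}{2fq}\,(W-P).
\]
The coefficient is bounded on $[r_1,R]$. Hence, for a large constant $C$, the function $\varphi=e^{Cr}(W-P)$ has a positive lower right derivative wherever $\varphi>0$.

We also have $\limsup_{x\uparrow r}\varphi(x)\le\varphi(r)$. Indeed, $\Pi$ is continuous, and any limit point of the maximizers at $x\uparrow r$ lies in $[D(r),3h(r)]$. The supremum of the set $\{r\in[r_1,R]:\varphi(r)\ge\varphi(r_1)\}$ thus belongs to that set. It cannot be smaller than $R$, because $\varphi$ increases to the right of it. This proves $W(R)>0$.

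\subsection{The limiting mass and the stars that approach it}

Fix $R>1$ and let $1<M<M_h$. For $\mu\ge1$ we have $f_\mu(1)\le0$ and $J=\infty$. The sign of $1-\min J$ is therefore that of the continuous function
\[
F(M)=\max_{0\le\mu\le1}\Pi\Big(R,M,\frac{6(M-\mu)}{R^3}\Big).
\]
Suppose that $F(M)\ge0$. The maximizer has $A<\infty$ and $0<\mu<1$, by Lemma~\ref{L2}. Since $g(R)>0$, Lemma~\ref{L3} gives $\partial_m\Pi<0$, so $F$ is strictly larger at slightly smaller masses. For any $M'\in(1,M)$, the maximum of $F$ on $[M',M]$ can then be attained only at $M'$. Hence $F>0$ on $(1,M)$.

By Lemma~\ref{L2}, $F(M_U)>0$. On the other hand, $F\ge0$ requires $(1-f)(1-\zeta)\le7qs$ at $r=R$, by (\ref{ybound}). This fails as $M\to M_h$, where $s\to0$ and $\zeta\to R^{-2}<1$. Thus $F$ has exactly one zero $M_B$, which lies in $(M_U,M_h)$, and $F<0$ above it. By the previous subsection, every star has $M<M_B$.

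It remains to construct regular stars with $M_U\le M<M_B$. Choose $\mu>0$ with $J(\mu)<1$ and keep the matched solution (\ref{sol}) for $a\le r\le R$. Replace the region $r<a$ by a uniform core of the same mass. Its density $\lambda+6\mu/a^3$ exceeds $\lambda$. The replacement lowers $m(r)$, so $f$ stays positive. In the core $\zeta$ and $Nu$ are constant, and (\ref{ric}) gives
\begin{equation}\label{core}
N(0)=\Big[N-Nu\,\frac{1-s}{2q\zeta}\Big]_{r=a}.
\end{equation}
This is a continuous function of $a$, and $N(a)>0$. At $a=R$ it equals $1-J(0)\le0$. As $a\to0$, the pressure $P(a)$ stays bounded while $g(a)\to-\infty$. So $u(a)<0$ and $N(0)>0$ for small $a$.

Let $a_0$ be the smallest zero of (\ref{core}). Then $u(a_0)>0$, and for $a$ slightly below $a_0$ both $N(0)$ and $u(a)$ are positive. The core is then regular and has $u>0$. By Lemma~\ref{L1}(i), $u>0$ up to the surface. Since $(D+P)N$ is a positive constant in each layer, the pressure decreases strictly to zero. We have obtained a star, and Theorem~\ref{T1} is proved.

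\subsection{Weak coupling}

To expand $M_B$ we restore $\alpha$, set $R=1$, and let $\alpha\to0$ with $M\to4/9$. Then $f_0\to1-8r^2/9$, $q_0\to1$, and $A\to9/8$ at $\mu=0$. All the error terms below are uniform in $0<\mu<\sqrt\alpha$.

In $T_2$ we substitute $r=(8\alpha\mu)^{1/3}z$. Dominated convergence gives
\[
T_2=-\Big[\frac B2+o(1)\Big](\alpha\mu)^{2/3},\qquad
B=4\int_0^\infty z\Big(1-\frac1{\sqrt{1+z^{-3}}}\Big)dz=\frac{\Gamma(1/3)\Gamma(7/6)}{\Gamma(3/2)} .
\]
In $T_1$ we use the convexity of $f^{-3/2}$ and the equality in (\ref{df}), which holds for any $\alpha$:
\[
T_1\ge3\mu\int_0^1\frac{(1-r^3)\,dr}{q_\mu(q_\mu+q_0)f_0^{5/2}}=\Big[\frac{123}{32}+o(1)\Big]\mu .
\]
This is an asymptotic equality for $\mu=O(\alpha^2)$, since then $f_0-f_\mu\le\sqrt{2\mu/\alpha}\to0$. Including the factor $1-\mu/M$ in $J$, we obtain
\[
\frac{J(\mu)}{J(0)}\ge1+\Big[\frac76+o(1)\Big]\mu-\Big[\frac{4B}{9}+o(1)\Big](\alpha\mu)^{2/3},
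\]
again with equality for $\mu=O(\alpha^2)$. To leading order the right side is smallest at $\mu=(16B/63)^3\alpha^2$, where it equals $1-7\mu/12$. From (\ref{J0}) we have $\partial J(0)/\partial M\to9/2$. Solving (\ref{sharp}) and expanding (\ref{MU}), we find
\begin{equation}\label{weak}
\frac{M_B}{R}=\frac49+\frac{16}{27}\frac{\alpha}{R^2}+\bigg[\frac{64}{729}+\frac{7}{54}\Big(\frac{16B}{63}\Big)^3\bigg]\frac{\alpha^2}{R^4}+o\Big(\frac{\alpha^2}{R^4}\Big).
\end{equation}
The term $64/729\approx0.0878$ is the uniform density value, in agreement with \cite{Park}. The additional term is approximately $0.0468$.

There is no such correction for $\alpha<0$, where Buchdahl's argument applies. In that case $1-2\alpha\zeta>0$, so $Nu$ is non-increasing, and $1/(qs)$ is an increasing function of $\zeta$ on the branch $q=1+2\alpha\zeta>0$. Hence $N(R)-N(0)=\int_0^RrNu\,dr/(2qs)$ is smallest for uniform density.

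\section{Stellar sequences for a given equation of state}

We now fix an EOS $\rho(p)$ that is positive, non-decreasing and locally Lipschitz for $p>0$, and put $\rho_s=\rho(0^+)$. We assume that
\begin{equation}\label{eos}
H(p)=\int_0^p\frac{d\tilde p}{\rho(\tilde p)+\tilde p}<\infty,\qquad p\le k\rho,\qquad \rho\ge cH^n\ \ \text{for small }p,
\end{equation}
with constants $k,c>0$ and $1\le n<3$. This class includes the bag model and the piecewise polytropes of \cite{Read}, whose outermost adiabatic index exceeds $4/3$.

As in GR \cite{Rendall}, a contraction argument at the center gives a unique regular solution for each central pressure $p_c$. It depends continuously on $p_c$ as long as $f>0$ and $p>0$, and it satisfies $H'=-\Phi'$. Let $S$ be the set of $p_c$ for which this solution reaches a surface and has $f>0$ everywhere.

\begin{theorem}\label{T2}
Let $\alpha>0$ and let the EOS be as above.

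(i) The set $S$ contains every $p_c$ with $\rho(p_c)<3/(4\pi\alpha)$. It is empty if $\rho_s\ge3/(4\pi\alpha)$.

(ii) Every $p_c\in S$ obeys
\begin{equation}\label{pc}
\alpha p_c<\frac{9k}{2\pi}\,11^{3(1+k)/7}.
\end{equation}

(iii) The set $S$ is open, and $M$ and $R$ are continuous on it. If $p_c$ tends within $S$ to a boundary point $p_*>0$, then $M\to\sqrt\alpha$ and $R\to\sqrt\alpha$.
\end{theorem}

\emph{Proof.} We first check that the elements of $S$ are stars in the sense of Sec.~II. If $u(0)=0$, the solution has constant pressure and no surface. If $u(0)<0$, then $\zeta(0)>1$. While $u<0$, the functions $P$, $D$ and $\zeta$ do not decrease, so $(Nu)'\le0$. Hence $u$ stays negative and again there is no surface. If $u(0)>0$, the density is non-increasing up to the first zero of $u$, and Lemma~\ref{L1}(i) excludes such a zero while $P\ge0$. So for $p_c\in S$ the pressure decreases and the density does not increase.

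Next, a solution with non-increasing pressure and with $f$ bounded away from zero has a surface, and so belongs to $S$. The argument is adapted from \cite{Ramming}. Without a surface the solution exists for all $r$, and $D\le3h\to0$, so $H\to0$. For $r\ge2$ we have $\zeta<1/4$, which gives $\Phi'\ge rg/(2q)\ge2m/(5r^2)$ and hence $H\ge2m/(5r)$. For large $r$ it follows that $m\ge Dr^3/6\ge c'r^{3-n}m^n$ with $c'>0$. This is impossible, since $1\le n<3$ and $m$ is positive and increasing.

(i) If $D(0)<6$, then $\zeta(0)<1$ and $u(0)>0$, so $\zeta\le\zeta(0)$ throughout. Inequality (\ref{ybound}) keeps $f$ away from zero, and thus $p_c\in S$. If $8\pi\rho_s\ge6$, a star would have $\zeta(R)\ge1$, which was excluded in Sec.~II.

(ii) We may assume $P(0)>36k$. In the central region where $P\ge36k$ we have $D\ge36$, and therefore $\zeta\ge3$ and $g<0$. Also $r<1$ there, because $r^2\zeta<1$, and so $m<1$ by (\ref{hor}). Put $\theta=(3/4)^{1/3}$. From (\ref{theta}) and $r^3=2m/h$ we get
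\[
f\ge1-\theta m^{2/3},\qquad
\frac1{rq}=\frac{(1-\xi^2)^{1/3}(1+\zeta)}{2(1+2\zeta)\,m^{1/3}}\le\frac{2\theta}{7m^{1/3}} .
\]
Eq.~(\ref{TOV}) gives $-P'/P\le(1+k)m'/(rfq)$ in this region. Integrating,
\[
\ln\frac{P(0)}{36k}\le\frac{2(1+k)}{7}\int_0^1\frac{\theta m^{-1/3}\,dm}{1-\theta m^{2/3}}=\frac{3(1+k)}{7}\ln\frac1{1-\theta}.
\]
Since $1-\theta>1/11$, this proves (\ref{pc}).

(iii) Let $p_c\in S$. At the surface $f>0$ and $g>0$, so $H'$ is bounded above by a negative constant whenever $(r,m)$ is near $(R,M)$. A solution with central pressure close enough to $p_c$ has $H=O(\epsilon)$ at $r=R-\epsilon$. It therefore reaches $H=0$ within a further distance $O(\epsilon)$, over which $m$ changes by $O(\epsilon)$. This proves openness and continuity.

Now let $p_j\in S$ tend to a boundary point $p_*>0$, so that $p_*\notin S$. The minimum of $f$ inside the $j$th star must tend to zero. Otherwise, by continuous dependence along a subsequence, the solution with central pressure $p_*$ would have non-increasing pressure and $f$ bounded away from zero, and would belong to $S$. Choose $r_j\le R_j$ with $f(r_j)\to0$. The functions $\zeta$ and $q$ are bounded by their central values, uniformly in $j$. At $r=r_j$, inequality (\ref{ybound}) thus gives
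\begin{equation}\label{limit}
r_j^2P+(1-f)(1-\zeta)\le o(1),\qquad r_j^2\zeta\to1 .
\end{equation}
Consequently $r_j$ is bounded away from zero, $\liminf\zeta(r_j)\ge1$, and $\limsup r_j\le1$. If a subsequence of $r_j$ had a limit $r_\infty<1$, then $m(r_j)$ would tend to $(r_\infty+1/r_\infty)/2>1$, contradicting (\ref{hor}). Hence $r_j\to1$, $\zeta(r_j)\to1$ and $m(r_j)\to1$. By (\ref{limit}), also $P(r_j)\to0$.

Suppose that $R_j\ge1+2\epsilon$ along a subsequence, for some $\epsilon>0$. On $[1+\epsilon,1+2\epsilon]$ we have $\zeta<(1+\epsilon)^{-2}$, and $\zeta$ is bounded away from zero because $m\ge m(r_j)$. So $-H'\ge rg/(2q)$ has a positive lower bound on this interval, independent of $j$. This contradicts $H(r_j)\to0$. Therefore $R_j\to1$, and $m(r_j)\le M_j<M_h(R_j)$ gives $M_j\to1$. $\square$

In particular, if $\rho_s<3/(4\pi\alpha)$, the branch that starts at low pressure is a finite interval $0<p_c<p_*$, with $\rho(p_*)\ge3/(4\pi\alpha)$. At its end $f(R)\to0$, so the surface redshift diverges while the central pressure stays finite. Any disconnected branch has both of its ends at the same point $M=R=\sqrt\alpha$.

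For matter with $p\le\rho$, Eq.~(\ref{pc}) gives $P(0)<282$. The condition $u(0)>0$ means $\zeta^2-\zeta<P$ at the center, which bounds the density as well. We obtain
\begin{equation}
p_c<\frac{11.2}{\alpha},\qquad \rho_c<\frac{38}{\alpha}.
\end{equation}
We do not claim that these two constants are optimal.

\section{Conclusions}

We have found the exact mass-radius region of isotropic stars with non-increasing density in 4D EGB gravity with $\alpha>0$. For $R>\sqrt\alpha$ its boundary is given by the minimum of a single quadrature over one parameter, the central mass. This boundary lies strictly between the uniform density limit and the black hole horizon. The uniform density formula is accurate to first order in $\alpha/R^2$, but it is not an upper bound. The stars that we constructed to exceed it are incompressible, and causal matter may obey a stronger limit.

We have also shown that the convergence of stellar sequences to the extremal black hole follows from the field equations for every EOS in the class of Sec.~V. It occurs for arbitrarily small positive $\alpha$, and at a central pressure of at most order $1/\alpha$. In GR, by contrast, equilibria exist at every central pressure. Our results concern the existence of equilibria only. They do not establish the stability of the stars near the endpoint, whose radial modes were studied numerically in \cite{Saavedra}. The same statements hold for the asymptotically flat Ho\v{r}ava stars of \cite{Park} with positive density and pressure, upon setting $\alpha=1/(2\omega)$.

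\end{document}
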